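\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\tOp}{\widetilde{{\rm Op}}_h}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sy}{{\mathcal S}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Dirichlet-to-Neumann map without a parametrix]{The interior Dirichlet-to-Neumann map in the glancing region without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of Vodev's approximation of the semi-classical Dirichlet-to-Neumann map in the glancing region of an arbitrary compact Riemannian manifold with boundary. The parametrix is replaced by one energy estimate, built on the square root of a tangential operator and valid for $|\im z|\ge Ch^{2/3}$. The same square root describes the dependence on the refraction index. This leads to larger transmission eigenvalue-free regions in the degenerate isotropic case.
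\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a compact, connected Riemannian manifold $(X,{\mathcal G})$ of dimension $d\ge 2$ with smooth boundary $\Gamma\neq\emptyset$, and a strictly positive refraction index $n\in C^\infty(\overline X)$. Let $0<h\ll1$, $\re z=1$ and $0<|\im z|\le1$. For $f\in C^\infty(\Gamma)$ the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{lll}
(h^2\Delta_X+zn)u=0&\mbox{in}&X,\\
u=f&\mbox{on}&\Gamma,
\end{array}
\right.
\end{equation}
has a unique solution. The semi-classical Dirichlet-to-Neumann (DN) map is
$$N(h,z)f=-ih\partial_\nu u|_\Gamma,$$
with $\nu$ the inner unit normal. We write $n_k=\partial_\nu^kn|_\Gamma$, and $r_0(x',\xi')$ for the principal symbol of $-\Delta_\Gamma$. Put
$$\ell=r_0/n_0,\qquad \rho=\sqrt{zn_0-r_0},\qquad \varrho(\eta_1)=\sqrt{z-1-\eta_1}.$$
Square roots of non-real numbers are always taken with positive imaginary part. The set $\Sigma=\{\ell=1\}\subset T^*\Gamma$ is the glancing region.

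In \cite{kn:V1}, \cite{kn:V4} Vodev showed that $N(h,z)$ is an $h-\Psi$DO with principal symbol $\rho$ when $|\im z|\ge h^{1/2-\epsilon}$. In \cite{kn:V5} he reached $|\im z|\ge h^{2/3-\epsilon}$. There $\rho$ is too singular near $\Sigma$ for the usual calculus, and it is quantized as follows.

Let $\Op$ be the left quantization. Fix $\chi\in C_0^\infty(T^*\Gamma)$ equal to $1$ near $\Sigma$ and supported close to it. Write $\chi=\sum_{j=1}^J\chi_j$ with $\chi_j\in C_0^\infty({\mathcal W}_j)$, where each open set ${\mathcal W}_j$ carries symplectic coordinates $(y,\eta)=\kappa_j(x',\xi')\in T^*{\bf R}^{d-1}$ with $\eta_1=\ell-1$. Let $\U_j$ be an elliptic $h-$FIO of order zero quantizing $\kappa_j$, with microlocal inverse $\U_j^{-1}$. Take $\psi_j\in C_0^\infty({\mathcal W}_j)$ and $\phi_j\in C_0^\infty({\bf R})$ such that $\psi_j=\phi_j(\ell-1)=1$ on supp$\,\chi_j$. With $\D_{y_1}=-ih\partial_{y_1}$ and $k\in{\bf Z}$, set
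$$\tOp(\rho^k\chi)=\sum_{j=1}^Jn_0^{k/2}\Op(\chi_j)\,\U_j^{-1}(\phi_j\varrho^k)(\D_{y_1})\,\U_j\Op(\psi_j),$$
$$\tOp(\rho^k)=\Op(\rho^k(1-\chi))+\tOp(\rho^k\chi).$$
The norm of an operator will mean its norm on $L^2(\Gamma)$. Our aim is a simple proof of the following

\begin{Theorem}\label{th:main} There is $C_0\ge1$ such that for $C_0h^{2/3}\le|\im z|\le1$ we have
\begin{equation}\label{eq:1.2}
\left\|N(h,z)\Op(\chi)-\tOp(\rho\chi)\right\|\lesssim h|\im z|^{-1},
\end{equation}
\begin{equation}\label{eq:1.3}
\left\|N(h,z)-\tOp(\rho)\right\|\lesssim h|\im z|^{-1}.
\end{equation}
\end{Theorem}

For $|\im z|\ge h^{2/3-\epsilon}$ these are Theorems 1.1 and 1.2 of \cite{kn:V5}. The proof there conjugates (\ref{eq:1.1}) microlocally to a model equation. It then solves an eikonal equation and a hierarchy of transport equations in Taylor series, and estimates all the coefficients and remainders. The region away from $\Sigma$ needs a second parametrix, taken from \cite{kn:V1}, \cite{kn:V4}. Smaller values of $|\im z|$ are treated in \cite{kn:V2} for strictly concave boundaries, and in \cite{kn:V3} with a weaker remainder.

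We construct no approximate solution. Instead we compare $N(h,z)$ with an operator given by the spectral theorem. The operator
$$L_0=-h^2n_0^{-1/2}\,{\rm div}_\Gamma\, n_0^{-1/2}\nabla_\Gamma$$
has principal symbol $\ell$ and is self-adjoint on $L^2(\Gamma,n_0^{1/2}dS)$, where $dS$ is the Riemannian measure on $\Gamma$.

\begin{Theorem}\label{th:root} There is $C_0\ge1$ such that for $C_0h^{2/3}\le|\im z|\le1$ we have
\begin{equation}\label{eq:1.4}
\left\|N(h,z)-n_0^{1/2}\sqrt{z-L_0}\right\|\lesssim h|\im z|^{-1}.
\end{equation}
\end{Theorem}

The idea is to split $u$ into a decaying and a growing wave, using the corresponding square root $B(t)$ at each distance $t$ from the boundary. The two waves are damped by $\im B$ and coupled through $hB'$. As a quadratic form, $B'$ is bounded by $C|\im z|^{-1}\im B$ (Lemma \ref{le:der}), so the damping controls the coupling. This proves Theorem \ref{th:root} in Section 2, with no microlocal analysis and no distinction between the hyperbolic, glancing and elliptic regions. Section 3 completes the proof of Theorem \ref{th:main} by a resolvent identity. The $h-$FIOs enter only there, because they occur in the statement.

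The last two sections are not needed for Theorem \ref{th:main}. They recover the remaining results of \cite{kn:V5}, on the dependence on the functions $n_k$ and on transmission eigenvalues, with better exponents (Corollary \ref{co:exp} and Theorem \ref{th:te}).

The tools are classical. The splitting into two waves goes back to Bremmer \cite{kn:Br}, and its version with an operator square root is standard in the theory of one-way wave equations \cite{kn:H}, \cite{kn:OS}. Indefinite energies are used as in Kreiss' symmetrizer method \cite{kn:K}. Formula (\ref{eq:2.5}) is Balakrishnan's \cite{kn:Ba}. For integral solutions of the equation $BY+YB=T$ see \cite{kn:BR}, and for the Riccati equation of the DN map see \cite{kn:LU}. A different elementary comparison of the DN map with the boundary Laplacian, for real spectral parameter, is given in \cite{kn:GKLP} following H\"ormander.

\section{Energy estimate for the model equation}

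Put $\mu=|\im z|$. We write the proofs for $\im z>0$. For $\im z<0$ it suffices to replace $i\tau$ by $-i\tau$, and $\gamma$ by $-\overline\gamma$, in (\ref{eq:2.5}) and the formulas derived from it.

Let $(t,x')\in[0,2\delta]\times\Gamma$ be boundary normal coordinates for the conformal metric $n{\mathcal G}$. Thus $n{\mathcal G}=dt^2+g(t)$, and $\partial_\nu=n_0^{1/2}\partial_t$ on $\Gamma$. A prime on an operator or on a function of $t$ denotes $\partial_t$, and $\D_t=-ih\partial_t$. We equip $\Gamma$ with the measure $dm=n_0^{1/2}dS$ and define $a>0$ by
$$n\,d{\rm vol}_{\mathcal G}=a^2\,dt\,dm,$$
so that $a|_{t=0}=1$. Let $L=L(t)\ge0$ be the self-adjoint operator on $L^2(\Gamma,dm)$ with quadratic form $h^2\int|df|^2_{g(t)}dm$. Then $L(0)=L_0$.

On $L^2(X,n\,d{\rm vol}_{\mathcal G})$ the operator $-n^{-1}\Delta_X$ has the quadratic form $\int|du|^2_{n{\mathcal G}}\,n\,d{\rm vol}_{\mathcal G}$. Hence
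$$-h^2a\,n^{-1}\Delta_X\,a^{-1}=\D_t^2+L+h^2V$$
with a smooth function $V$ independent of $h$ and $z$. Set
$$b(\sigma)=\sqrt{z-\sigma},\qquad B=B(t)=b(L(t)).$$
If $u$ solves (\ref{eq:1.1}), then $U=au$ satisfies the model equation
\begin{equation}\label{eq:2.1}
\D_t^2U=(B^2-h^2V)U,\qquad U(0)=f,
\end{equation}
and
\begin{equation}\label{eq:2.2}
N(h,z)f=n_0^{1/2}\left(\D_tU(0)+iha'(0)f\right).
\end{equation}

For each $t$ we use the norms
$$\|f\|_r=\|(1+L)^{r/2}f\|,\qquad [f]^2=\im\langle Bf,f\rangle.$$
The first is equivalent to the norm of the semi-classical Sobolev space $H^r_h(\Gamma)$, uniformly in $t$ and $h$. For $\sigma\ge0$ we have
\begin{equation}\label{eq:2.3}
\mu\le|b|^2\lesssim1+\sigma,\qquad |b|^2\ge|b|\,\im b\ge\mu(1+\sigma)/6.
\end{equation}
For $\sigma\le2$ the last inequality follows from $\mu=2|\re b|\,\im b$. For $\sigma\ge2$ it follows from $\im b\ge|b|/\sqrt2$ and $|b|^2\ge\sigma-1$. By the spectral theorem, (\ref{eq:2.3}) gives
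\begin{equation}\label{eq:2.4}
\mu\|f\|^2\lesssim[f]^2,\qquad \mu\,\||B|^{-1/2}f\|_1^2\le6[f]^2,\qquad [B^{-1}f]=[(B^*)^{-1}f]\le\mu^{-1/2}[f].
\end{equation}

In the formula $\sqrt\zeta=\pi^{-1}\int_0^\infty\zeta(\zeta+\tau)^{-1}\tau^{-1/2}d\tau$, $\re\zeta>0$, take $\zeta=-i(z-\sigma)$. With $\gamma=e^{i\pi/4}/\pi$ we get
\begin{equation}\label{eq:2.5}
b(\sigma)=\gamma\int_0^\infty\left(1-i\tau e_\tau(\sigma)\right)\frac{d\tau}{\sqrt\tau},\qquad e_\tau(\sigma)=(z+i\tau-\sigma)^{-1},\quad\sigma\in{\bf R}.
\end{equation}
Put $R_\tau=e_\tau(L)$, so that $1-i\tau R_\tau=(z-L)R_\tau$ and $R_\tau'=R_\tau L'R_\tau$. For fixed $h$ and $z$, the last identity shows that $R_\tau$ and all its $t$-derivatives are $\Oo((1+\tau)^{-1})$ on every Sobolev space. Therefore $B$ and $B^{-1}$ are smooth families of operators on $C^\infty(\Gamma)$, and
\begin{equation}\label{eq:2.6}
B'=-i\gamma\int_0^\infty\sqrt\tau\,R_\tau L'R_\tau\,d\tau.
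\end{equation}

\begin{lemma}\label{le:sq} Let $r\ge0$, and suppose that $|\langle T_\tau f,g\rangle|\le\|f\|_r\|g\|_r$ for all $\tau>0$ and $f,g\in C^\infty(\Gamma)$. Then
$$\int_0^\infty\sqrt\tau\,|\langle R_\tau T_\tau R_\tau f,g\rangle|\,d\tau\lesssim\||B|^{-1/2}f\|_r\,\||B|^{-1/2}g\|_r.$$
\end{lemma}

{\it Proof.} Since $|z+i\tau-\sigma|^2\ge|b(\sigma)|^4+\tau^2$, we have $\int_0^\infty\sqrt\tau\,|e_\tau(\sigma)|^2d\tau\lesssim|b(\sigma)|^{-1}$. By the spectral theorem,
$$\int_0^\infty\sqrt\tau\,\|R_\tau f\|_r^2\,d\tau\lesssim\||B|^{-1/2}f\|_r^2,$$
and the same holds for $R_\tau^*$. Now apply the Cauchy--Schwarz inequality.
\eproof

\begin{lemma}\label{le:der} We have $|\langle B'f,g\rangle|+|\langle Vf,g\rangle|\lesssim\mu^{-1}[f][g]$.
\end{lemma}

{\it Proof.} Differentiating the quadratic form of $L$ gives $|\langle L'f,g\rangle|\lesssim\|f\|_1\|g\|_1$. The bound for $B'$ thus follows from (\ref{eq:2.6}), Lemma \ref{le:sq} with $r=1$, and the second inequality in (\ref{eq:2.4}). The bound for $V$ follows from the first one.
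\eproof

We also need a crude a priori bound. Let $G_D$ be the Dirichlet realization of $n^{-1}\Delta_X$, which is self-adjoint on $L^2(X,n\,d{\rm vol}_{\mathcal G})$. Let $u_0$ be the harmonic extension of $f$. Then $u=u_0-z(h^2G_D+z)^{-1}u_0$ and $\|u_0\|_{L^2(X)}\lesssim\|f\|$, so that
\begin{equation}\label{eq:2.7}
\|u\|_{L^2(X)}\lesssim\mu^{-1}\|f\|.
\end{equation}
By interior elliptic regularity, the $H^2$ norm of $u$ near $t=\delta$ is $\Oo(h^{-2}\mu^{-1})\|f\|$. For $\mu\ge h$ the trace theorem then gives
\begin{equation}\label{eq:2.8}
\|U(\delta)\|_1+\|\D_tU(\delta)\|\lesssim h^{-3}\|f\|.
\end{equation}

\medskip

{\it Proof of Theorem \ref{th:root}.} Define the two waves by
$$v=\D_tU-BU,\qquad w=\mu^{1/2}\left(U+B^{-1}\D_tU\right).$$
In view of (\ref{eq:2.2}) we must show that $\|v(0)\|\lesssim h\mu^{-1}\|f\|$. By (\ref{eq:2.1}),
\begin{align*}
hv'&=-iBv-hB'U-ih^2VU,\\
hw'&=iBw-\mu^{1/2}B^{-1}\left(hB'B^{-1}\D_tU+ih^2VU\right).
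\end{align*}
Since $2U=\mu^{-1/2}w-B^{-1}v$ and $2B^{-1}\D_tU=\mu^{-1/2}w+B^{-1}v$, (\ref{eq:2.4}) gives
$$[U]+[B^{-1}\D_tU]\le\mu^{-1/2}([v]+[w]).$$
Pair the equation for $v$ with $v$, pair the equation for $w$ with $w$, and take real parts. By Lemma \ref{le:der} and (\ref{eq:2.4}),
\begin{align*}
\frac h2\frac d{dt}\|v\|^2&\ge[v]^2-\theta[v]([v]+[w]),\\
-\frac h2\frac d{dt}\|w\|^2&\ge[w]^2-\theta[w]([v]+[w]),
\end{align*}
where $\theta=C_1h\mu^{-3/2}$ and $C_1$ is independent of $t$, $h$ and $z$. Choose $C_0$ so large that $\theta\le1/5$, and consider the energy
$$E(t)=\|v\|^2-\theta^2\|w\|^2.$$
Using $2\theta[v][w]\le[v]^2+\theta^2[w]^2$ and (\ref{eq:2.4}), we obtain, with some $c>0$,
$$\frac h2E'\ge\left(1-\theta-\frac{1+\theta^2}2\right)\left([v]^2+\theta^2[w]^2\right)\ge\frac14[v]^2\ge c\mu E.$$
Hence $E(0)\le e^{-2c\mu\delta/h}E(\delta)$, which implies
$$\|v(0)\|\le\theta\|w(0)\|+e^{-c\mu\delta/h}\|v(\delta)\|.$$
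The last term is $\Oo(h^\infty)\|f\|$ by (\ref{eq:2.8}), because $\mu/h\ge h^{-1/3}$. Finally, $w(0)=\mu^{1/2}(2f+B^{-1}v(0))$, so $\|w(0)\|\le2\mu^{1/2}\|f\|+\|v(0)\|$. Therefore
$$(1-\theta)\|v(0)\|\le2C_1h\mu^{-1}\|f\|+\Oo(h^\infty)\|f\|.$$
\eproof

\section{Comparison with the quantization in the glancing region}

In this section $t=0$. Put $\chi_0=1-\chi$. For a function $F$ on ${\bf R}$ define
$$Q_0(F)=\Op(\chi_0F(\ell)),\qquad Q_j(F)=\Phi_jF(1+\D_{y_1})\Psi_j,\quad1\le j\le J,$$
where $\Phi_j=\Op(\chi_j)\,\U_j^{-1}\phi_j(\D_{y_1})$ and $\Psi_j=\U_j\Op(\psi_j)$. Then
$$\tOp(\rho^k\chi)=n_0^{k/2}\sum_{j=1}^JQ_j(b^k),\qquad\tOp(\rho^k)=n_0^{k/2}\sum_{j=0}^JQ_j(b^k).$$
Thus Theorem \ref{th:main} follows from Theorem \ref{th:root} and the following

\begin{prop}\label{pr:comp} For $0<\mu\le1$ and $0\le j\le J$ we have
$$\|Q_j(b)-B\,\Op(\chi_j)\|\lesssim h\mu^{-1/2}.$$
\end{prop}

{\it Proof.} We use only first-order statements of the standard calculus (see Chapters 11 and 14 of \cite{kn:Z}). If $p$ ranges over a bounded subset of the usual symbol class $S^k$, then
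\begin{equation}\label{eq:3.1}
L\,\Op(p)-\Op(\ell p)=\Oo(h):H_h^{r+k+1}\to H_h^r.
\end{equation}
The operators $\U_j$ and $\U_j^{-1}$ are uniformly bounded on $L^2$. For $p\in C_0^\infty({\mathcal W}_j)$ we have, modulo $\Oo(h)$ in norm, $\Op(p)\,\U_j^{-1}\U_j\equiv\Op(p)$ and
$$\Op(p)\,\U_j^{-1}\equiv\U_j^{-1}\Op(p\circ\kappa_j^{-1})$$
(Egorov's theorem). Since $\ell=1+\eta_1$ and $\phi_j=\psi_j=1$ on supp$\,\chi_j$, it follows for $j\ge1$ that
\begin{equation}\label{eq:3.2}
L\Phi_j\equiv\Op(\ell\chi_j)\,\U_j^{-1}\equiv\Phi_j(1+\D_{y_1}),
\end{equation}
\begin{equation}\label{eq:3.3}
(1+L)Q_j(1)\equiv\Op((1+\ell)\chi_j)\equiv(1+L)\Op(\chi_j).
\end{equation}
Also $Q_0(1)=\Op(\chi_0)$. Hence it is enough to estimate $Q_j(b)-BQ_j(1)$.

Put $E_\tau=(z+i\tau-L)Q_j(e_\tau)-Q_j(1)$, so that
\begin{equation}\label{eq:3.4}
Q_j(e_\tau)-R_\tau Q_j(1)=R_\tau E_\tau.
\end{equation}
Since $Q_j(F)$ is linear in $F$, formula (\ref{eq:2.5}) gives, on $C^\infty(\Gamma)$,
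\begin{equation}\label{eq:3.5}
Q_j(b)-BQ_j(1)=-i\gamma\int_0^\infty\sqrt\tau\,R_\tau E_\tau\,d\tau.
\end{equation}

For $j\ge1$ we have
\begin{equation}\label{eq:3.6}
E_\tau=\left(\Phi_j(1+\D_{y_1})-L\Phi_j\right)e_\tau(1+\D_{y_1})\Psi_j.
\end{equation}
By (\ref{eq:3.2}), $\|E_\tau\|\lesssim h(\mu+\tau)^{-1}$. So the norm of (\ref{eq:3.5}) is at most a constant times
$$h\int_0^\infty\sqrt\tau\,(\mu+\tau)^{-2}d\tau\lesssim h\mu^{-1/2}.$$

For $j=0$ we have $E_\tau=\Op(\ell p_\tau)-L\,\Op(p_\tau)$ with $p_\tau=\chi_0e_\tau(\ell)$. On supp$\,\chi_0$ we have $|z+i\tau-\ell|\gtrsim1+\tau+\ell$. Hence $p_\tau$ is bounded in $S^{-2}$ and $\tau p_\tau$ is bounded in $S^0$, uniformly in $\tau$ and $z$. By (\ref{eq:3.1}),
$$T_\tau:=E_\tau(z-L)+i\tau E_\tau=\Oo(h):H_h^{1/2}\to H_h^{-1/2}.$$
As $E_\tau=T_\tau R_\tau$, Lemma \ref{le:sq} with $r=1/2$ applies to (\ref{eq:3.5}). By (\ref{eq:2.3}) we have $\||B|^{-1/2}f\|_{1/2}\lesssim\mu^{-1/4}\|f\|$, and we get the bound $h\mu^{-1/2}$ again.
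\eproof

This completes the proof of Theorem \ref{th:main}.

\section{Dependence on the refraction index}

In this section $h^{2/3-\epsilon}\le\mu\le1$, with $0<\epsilon\ll1$ fixed. Let $s\ge1$ be an integer and put $c_s=i^s2^{-s-1}$. Let $\widehat n$ be a second refraction index, with DN map $\widehat N$.

\begin{Theorem}\label{th:diff} Suppose that $n_k=\widehat n_k$ for $0\le k<s$, and put
$$Z=n_0^{-1/2}(N-\widehat N),\qquad q_s=n_0^{-1-s/2}(n_s-\widehat n_s).$$
Then, with $B=\sqrt{z-L_0}$, we have
\begin{equation}\label{eq:4.1}
\|Z-c_szh^sq_sB^{-s-1}\|\lesssim h^{s+1}\mu^{-(s+4)/2},
\end{equation}
\begin{equation}\label{eq:4.2}
\|B^{s+1}Z-c_szh^sq_s\|\lesssim h^{s+1}\mu^{-3/2}.
\end{equation}
\end{Theorem}

We first introduce some notation to count powers of $|B|$. Put $P=(1+L)|B|^{-2}$. By (\ref{eq:2.3}),
\begin{equation}\label{eq:4.3}
1\lesssim P\lesssim\mu^{-1},\qquad P\lesssim\mu^{-3/2}\,\im B,\qquad hP|B|^{-1}\lesssim h^{3\epsilon/2}(1+L)^{-1/2}.
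\end{equation}
A {\it weight} is an operator $W=h^k|B|^\alpha P^\beta$ with real exponents. We write $T\prec W$ if $W_1TW_1^{-1}W^{-1}$ is uniformly bounded on $L^2$ for each weight $W_1$. A smooth family $T(t)$ of operators on $C^\infty(\Gamma)$ belongs to $\M(W)$ if $\partial_t^kT\prec WP^k$ for every $k\ge0$, uniformly on $[0,\delta]$. It belongs to $\M_0(W)$ if these bounds hold at $t=0$. Under composition the weights multiply.

\begin{lemma}\label{le:calc} {\rm (i)} A semi-classical differential operator $T$ of order $r$ on $\Gamma$ satisfies $T\prec(1+L)^{r/2}$.

{\rm (ii)} If $T\prec W$, the equation $BY+YB=T$ has a unique solution $Y=\Sy T$, and $\Sy T\prec|B|^{-1}W$.

{\rm (iii)} We have $B\in\M(|B|)$. Moreover, $\Sy$ maps $\M(W)$ to $\M(|B|^{-1}W)$, and $\M_0(W)$ to $\M_0(|B|^{-1}W)$.
\end{lemma}

{\it Proof.} (i) For integers $k\ge0$ we have
$$(z-L)^kT(z-L)^{-k}=\sum_{j=0}^k\binom kj(-{\rm ad}_L)^j(T)\,(z-L)^{-j}.$$
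Here ${\rm ad}_L^jT$ is $h^j$ times a semi-classical differential operator of order $r+j$. Also $h^j(z-L)^{-j}=\Oo(1):H_h^\alpha\to H_h^{\alpha+2j}$, because $h\le\mu$. Hence $|B|^{2k}T|B|^{-2k}=\Oo(1):H_h^{\alpha+r}\to H_h^\alpha$ for every real $\alpha$. Taking adjoints and interpolating extends this to all real $k$.

(ii) In an eigenbasis of $L$, with eigenvalues $\sigma_j$, the equation reads $(b(\sigma_j)+b(\sigma_k))Y_{jk}=T_{jk}$. This gives uniqueness. Taking divided differences in (\ref{eq:2.5}), we see that a solution is
$$Y=i\gamma\int_0^\infty\sqrt\tau\,R_\tau TR_\tau\,d\tau.$$
Weights commute with $R_\tau$, so Lemma \ref{le:sq} with $r=0$ gives the bound.

(iii) The last formula shows that $Y$ is smooth in $t$ when $T$ is. By (i), $\partial_t^kL\prec|B|^2P$. Differentiate $B^2=z-L$, and then $BY+YB=T$, $k$ times. In each case the $k$-th derivative solves an equation as in (ii), whose right-hand side involves only lower derivatives of the unknown. The claims follow by induction on $k$.
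\eproof

{\it Proof of Theorem \ref{th:diff}.} Put $n^\vartheta=\widehat n+\vartheta(n-\widehat n)$, $0\le\vartheta\le1$, and let $N^\vartheta$ be its DN map. The operator $B(0)$ does not depend on $\vartheta$. So it suffices to prove (\ref{eq:4.1}) and (\ref{eq:4.2}) with $Z$ replaced by $n_0^{-1/2}\partial_\vartheta N^\vartheta$, uniformly in $\vartheta$, and to integrate.

Fix $\vartheta$ and use the notation of Section 2 for the index $n^\vartheta$. Put $q=(n-\widehat n)/n^\vartheta$, so that $q=t^sq_s/s!+\Oo(t^{s+1})$. Differentiating (\ref{eq:1.1}) in $\vartheta$, we see that $U_1=a\,\partial_\vartheta u$ satisfies
$$(\D_t^2-B^2+h^2V)U_1=zqU,\qquad U_1(0)=0,\qquad\D_tU_1(0)=n_0^{-1/2}\partial_\vartheta N^\vartheta f.$$
As in (\ref{eq:2.7}), $\|\partial_\vartheta u\|_{L^2(X)}\lesssim\mu^{-2}\|f\|$. By interior regularity, each derivative of $U$ and $U_1$ at $t=\delta$ is bounded by $\|f\|$ times a power of $h^{-1}$.

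\smallskip

{\it Step 1: the Riccati equation and its linearization.} Put $\Lambda_0=B$, $K_0=\Sy(zq)$ and, for $j\ge1$,
$$\Lambda_j=\Sy\Big(i\Lambda_{j-1}'-\sum_{k=1}^{j-1}\Lambda_k\Lambda_{j-k}-\delta_{j2}V\Big),\qquad
K_j=\Sy\Big(iK_{j-1}'-\sum_{k=1}^j(\Lambda_kK_{j-k}+K_{j-k}\Lambda_k)\Big),$$
where $\delta_{j2}$ is the Kronecker symbol. We have $V,q\in\M(1)$. Also $q\in\M_0(P^{-s})$, since the derivatives of $q$ of order less than $s$ vanish at $t=0$. By Lemma \ref{le:calc} and induction,
\begin{equation}\label{eq:4.4}
\Lambda_j\in\M(|B|^{1-j}P^j),\qquad K_j\in\M(|B|^{-1-j}P^j)\cap\M_0(|B|^{-1-j}P^{j-s}).
\end{equation}
For $M>s$ set $\Lambda=\sum_{j=0}^Mh^j\Lambda_j$ and $K=\sum_{j=0}^Mh^jK_j$. By construction,
\begin{align*}
F&:=\Lambda^2-ih\Lambda'-B^2+h^2V\prec|B|^2(hP|B|^{-1})^{M+1},\\
F_1&:=\Lambda K+K\Lambda-ihK'-zq\prec(hP|B|^{-1})^{M+1}.
\end{align*}
Fix an even integer $r\ge s+4$. By (\ref{eq:4.3}) we can choose $M$ so that $F,F_1=\Oo(h^r):L^2\to H_h^r$.

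\smallskip

{\it Step 2: the remainder.} The functions $v=(\D_t-\Lambda)U$ and $v_1=(\D_t-\Lambda)U_1-KU$ satisfy
\begin{equation}\label{eq:4.5}
(\D_t+\Lambda)v=-FU,\qquad(\D_t+\Lambda)v_1=-FU_1-F_1U-Kv.
\end{equation}
Suppose that $(\D_t+\Lambda)\varphi=g$, and put $\psi=(1+L)^{r/2}\varphi$. Then
$$(\D_t+B+T)\psi=(1+L)^{r/2}g,$$
where $T\prec hP$ by (\ref{eq:4.4}) and Lemma \ref{le:calc}(i). By (\ref{eq:4.3}), $|\langle T\psi,\psi\rangle|\lesssim h\mu^{-3/2}[\psi]^2$. For small $h$ we thus get $\frac h2\frac d{dt}\|\psi\|^2\ge c\mu\|\psi\|^2-\|g\|_r\|\psi\|$, and hence
$$\sup_{0\le t\le\delta}e^{-c\mu t/h}\|\varphi(t)\|_r\le e^{-c\mu\delta/h}\|\varphi(\delta)\|_r+h^{-1}\int_0^\delta e^{-c\mu t/h}\|g(t)\|_r\,dt.$$
Apply this to the two equations (\ref{eq:4.5}) in turn. The terms at $t=\delta$ are $\Oo(h^\infty)\|f\|$. For $v$ we get the bound $h^{r-1}\mu^{-1}\|f\|$. Since $\|Kv\|_r\lesssim\mu^{-1/2}\|v\|_r$, for $v_1$ we then get $h^{r-3}\|f\|$. But $v_1(0)=\D_tU_1(0)-K(0)f$, so
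\begin{equation}\label{eq:4.6}
n_0^{-1/2}\partial_\vartheta N^\vartheta-K(0)=\Oo(h^{s+1}):L^2\to H_h^{s+1}.
\end{equation}

\smallskip

{\it Step 3: the leading term.} For $j\le s$ the recursion gives, by induction,
$$K_j(t)=i^jz\,\frac{t^{s-j}}{(s-j)!}\,\Sy^{j+1}q_s+\Oo(t^{s-j+1})\qquad\mbox{as }t\to0.$$
Here and below $\Sy$, $B$, $L$ and $P$ are taken at $t=0$. Using (\ref{eq:4.3}) and (\ref{eq:4.4}) for the terms with $j>s$, we obtain
$$K(0)-i^szh^s\Sy^{s+1}q_s\prec h^{s+1}|B|^{-s-2}P.$$
The map $\Sy$ commutes with left and right multiplication by $B$, and the commutators satisfy $[B,q_s]=-\Sy[L,q_s]$. Therefore
$$2B\,\Sy q_s-q_s=q_s-2(\Sy q_s)B=-\Sy^2[L,q_s]\prec h(1+L)^{1/2}|B|^{-2}\lesssim h|B|^{-1}P.$$
Iterating, we find that $\Sy^{s+1}q_s$ equals both $(2B)^{-s-1}q_s$ and $q_s(2B)^{-s-1}$, modulo operators $\prec h|B|^{-s-2}P$. Finally,
$$\||B|^{-s-2}P\|\lesssim\mu^{-(s+4)/2},\qquad\||B|^{-1}P\|\lesssim\mu^{-3/2}.$$
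Together with (\ref{eq:4.6}) this proves both estimates.
\eproof

Theorems 3.1 and 3.5 of \cite{kn:V5} are, for $s\ge1$, the cases $\omega=\chi$ and $\omega=1$ of the next statement. There the exponents $(s+4)/2$ and $3/2$ are replaced by $(3s+2)/2$ and $(2s+1)/2$, which are larger when $s\ge2$.

\begin{corol}\label{co:exp} Let $\omega=\chi$ or $\omega=1$. There are operators ${\mathcal B}^L_s$, ${\mathcal B}^R_s$ depending on $n$ only through $n_0$, and operators ${\mathcal A}_s=\Oo(h\mu^{-1})$, ${\mathcal C}^L_s$, ${\mathcal C}^R_s$ depending on $n$ only through $n_0,\dots,n_{s-1}$, such that
$$\left\|N\Op(\omega)-\tOp(\rho\omega)-c_szh^sn_s\tOp(\rho^{-s-1}\omega)-{\mathcal A}_s\right\|\lesssim h^{s+1}\mu^{-(s+4)/2},$$
$$\left\|{\mathcal B}^L_sN-{\mathcal C}^L_s-\Op(n_s\omega)\right\|+\left\|N{\mathcal B}^R_s-{\mathcal C}^R_s-\Op(n_s\omega)\right\|\lesssim h\mu^{-3/2}.$$
If $\omega=\chi$, then ${\mathcal B}^L_s,{\mathcal B}^R_s=\Oo(h^{-s})$.
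\end{corol}

{\it Proof.} Choose $\widehat n>0$, depending only on $n_0,\dots,n_{s-1}$, with $\widehat n_k=n_k$ for $k<s$ and $\widehat n_s=0$. Put
$${\mathcal B}=(c_szh^s)^{-1}n_0^{1+s/2}B^{s+1}n_0^{-1/2}.$$
By (\ref{eq:4.2}), ${\mathcal B}(N-\widehat N)=n_s+\Oo(h\mu^{-3/2})$. By Green's formula, $N$ and $\widehat N$ equal their transposes with respect to the bilinear form $\int fg\,dS$. So the second estimate holds with
$${\mathcal B}^L_s=\Op(\omega){\mathcal B},\quad{\mathcal B}^R_s={}^t{\mathcal B}\,\Op(\omega),\quad{\mathcal C}^L_s={\mathcal B}^L_s\widehat N,\quad{\mathcal C}^R_s=\widehat N{\mathcal B}^R_s.$$
The last assertion holds because $\chi$ has compact support.

Put ${\mathcal A}_s=\widehat N\Op(\omega)-\tOp(\rho\omega)$, which is $\Oo(h\mu^{-1})$ by Theorem \ref{th:main}. The first estimate follows from (\ref{eq:4.1}) once we show, for $k=s+1$, that
\begin{equation}\label{eq:4.7}
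\|Q_j(b^{-k})-B^{-k}\Op(\chi_j)\|\lesssim h\mu^{-1-k/2},\qquad0\le j\le J.
\end{equation}
By homogeneity in $z-\sigma$, we have $b^{-k}=\gamma_k\int_0^\infty\tau^{k/2-1}\partial_\tau^{k-1}e_\tau\,d\tau$ with a constant $\gamma_k$. Hence, by (\ref{eq:3.4}),
$$Q_j(b^{-k})-B^{-k}Q_j(1)=\gamma_k\int_0^\infty\tau^{k/2-1}\partial_\tau^{k-1}(R_\tau E_\tau)\,d\tau.$$
For all $l\ge0$ we have $\|\partial_\tau^lE_\tau\|\lesssim h\mu^{-1}(\mu+\tau)^{-l}$. For $j\ge1$ this follows from (\ref{eq:3.6}). For $j=0$ it follows from (\ref{eq:3.1}), since $(1+\tau)^l\partial_\tau^lp_\tau$ is bounded in $S^{-2}$. So the integrand is $\Oo(h\mu^{-1}\tau^{k/2-1}(\mu+\tau)^{-k})$. Together with (\ref{eq:3.3}) this gives (\ref{eq:4.7}).
\eproof

\section{Application to the transmission eigenvalues}

Take for $X$ a smooth bounded domain in ${\bf R}^d$, with two refraction indices $n$ and $\widehat n$. Recall that $\lambda\neq0$, $\re\lambda\ge0$, is a transmission eigenvalue if the equations
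$$(\Delta+\lambda^2n)u=0,\qquad(\Delta+\lambda^2\widehat n)\widehat u=0$$
have solutions in $H^2(X)$, not both zero, with the same Cauchy data on $\Gamma$.

\begin{Theorem}\label{th:te} Let $s\ge1$. Suppose that $n_k=\widehat n_k$ for $0\le k<s$, and that $n_s-\widehat n_s$ vanishes nowhere on $\Gamma$. Then for every $\epsilon>0$ there is $C>0$ such that no transmission eigenvalue satisfies
\begin{equation}\label{eq:5.1}
|\im\lambda|\ge C(\re\lambda+1)^{1/3+\epsilon}.
\end{equation}
\end{Theorem}

Under the same hypotheses, Theorem 1.1 of \cite{kn:V4} gives this conclusion with the exponent $1-2/(3s+2)$ in place of $1/3+\epsilon$. Theorem 4.1 of \cite{kn:V5} gives the exponent $1/3+\epsilon$ for $s=1$, and $1-2/(2s+1)$ for $s\ge2$. The reduction to the DN map below is the one used in those papers.

\medskip

{\it Proof.} We may assume that $\epsilon$ is small. If $C$ is large, (\ref{eq:5.1}) forces $|\lambda|$ to be large, and the result of \cite{kn:V4} just quoted covers the sector $|\im\lambda|\ge\re\lambda/3$. Outside this sector put $h=(\re\lambda^2)^{-1/2}$ and $z=(h\lambda)^2$. Then (\ref{eq:5.1}) gives $h^{2/3-\epsilon}\le\mu\le1$.

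Suppose that $\lambda$ is a transmission eigenvalue, and let $f=u|_\Gamma$. Then $f\neq0$, since $\lambda^2$ is not real, and $(N-\widehat N)f=0$. The estimate (\ref{eq:4.2}) extends by density to $f\in H^{3/2}(\Gamma)$ and yields
$$\|f\|\lesssim\|q_sf\|\lesssim h\mu^{-3/2}\|f\|\le h^{3\epsilon/2}\|f\|.$$
This is impossible for small $h$.
\eproof

\end{document}
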